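\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\sect}[1]{\bigskip\goodbreak\noindent{\bf #1}\par\smallskip}
\newcommand{\state}[2]{\medskip\noindent{\bf #1}~~{\sl #2}\par\medskip}
\newcommand{\pf}[1]{\noindent{\bf #1}~~}
\newcommand{\done}{\hfill$\square$\par\medskip}

\title{\bf Inequalities for roots of sparse polynomials\\ and the soundness of the Li--Wu identity test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf ABSTRACT:}~~Li and Wu test whether a sum of $k$ exponential terms vanishes identically by evaluating it at one random point, using two fixed primes $p$ and $q$. When $q$ is polynomial in $k$, their bound on the probability of error tends to $1$, and they asked whether this probability is in fact bounded away from $1$. We prove that it is, with no change in the test and for every admissible prime $p$. This follows from a single inequality that bounds the errors for all primes $p$ together. We also prove their conjectured finite-field Descartes rule for polynomials with coefficients of size at most $p^{1-\eta}$, and for polynomials with boundedly many distinct coefficients. The rule for arbitrary coefficients remains open.
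\end{quote}

\sect{1.~Introduction.}

This paper concerns a randomized identity test for expressions that involve exponentials. The test was analyzed by J.~Li and M.~Wu [6], and it models the one used by the compiler Mirage [9] to decide whether two tensor programs are equivalent. We follow the formulation given by G.~Malavolta and A.~Rosen [7].

An {\bf exponential polynomial} is an expression
$$
P=\sum_{j=1}^k f_j\exp(g_j/h_j),
$$
where $f_j,g_j,h_j\in\Z[x_1,\ldots,x_n]$. Write $\Delta_{ij}=g_ih_j-g_jh_i$. Since we are interested in nonzero expressions, we assume throughout that $k\ge1$ and that $P$ is {\bf condensed}. This means that the polynomials $f_j$, $h_j$ and $\Delta_{ij}$ for $i\ne j$ are all nonzero. Let $d\ge1$ be an upper bound for the total degrees of the $f_j$, $g_j$ and $h_j$. Let $w$ be an upper bound for the absolute values of the coefficients of the $f_j$, $h_j$ and $\Delta_{ij}$.

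Fix a prime $q>w$. A prime $p$ is {\bf admissible} if $p\equiv1\pmod q$, and in that case we write $G_p$ for the subgroup of order $q$ in $\F_p^\times$. Given an admissible prime $p$, the test chooses $u\in\F_p^n$, $v\in\F_q^n$ and $a\in G_p$ uniformly and independently, and it evaluates
$$
\sum_{j=1}^k f_j(u)\,a^{\,g_j(v)/h_j(v)}\in\F_p ,
$$
where the exponents are computed in $\F_q$. The test declares the expression to be zero if this value is zero, or if it is undefined because some $h_j(v)$ vanishes. We write $\theta_p$ for the probability that this happens for $P$. Thus $\theta_p$ is the {\bf soundness error}.

\state{THEOREM A (Li and Wu).}{If $k\ge2$ and $q$ is suitably large compared with $k$ and $w$, then
$$
\theta_p\le q^{-1/(k-1)}+O(dk^2/q).
$$}

This bound stays away from $1$ only when $q$ is exponential in $k$. The case of interest is $q=k^{O(1)}$, and there the main term is $1-\Theta((\log q)/k)$. Li and Wu left open the problem of proving a constant soundness error in that range. (See also the introduction of [7].) Malavolta and Rosen obtained a small error in two other situations: when $p$ is larger than about $q^{q^2}$, and when the test is modified so that $p$ is chosen at random from a large set of primes.

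Our main result applies to the original test. Logarithms are natural, and we write $x^+=\max(x,0)$.

\state{THEOREM B.}{With the above notation,
$$
\sum_p\Bigl(\theta_p-\frac{4dk}{q}\Bigr)^{+}\log p\ \le\ \log\bigl(w\sqrt k\,\bigr),
$$
where the sum runs over all admissible primes.}

A single term of this sum is enough to settle the problem.

\state{COROLLARY C.}{For every admissible prime $p$, we have
$$
\theta_p\le\frac{\log(w\sqrt k\,)}{\log p}+\frac{4dk}{q}.
$$
In particular, the following hold.
\begin{itemize}
\item[{\rm(a)}] If $\max(2kw,\,16Cdk)\le q\le k^C$, then $\theta_p\le1-1/(4C)$.
\item[{\rm(b)}] If $q\ge16dk$ and $p\ge kw^2$, then $\theta_p\le3/4$.
\end{itemize}}

\pf{Proof.}The displayed inequality and (b) are immediate from Theorem~B. In (a), we have $w\sqrt k\le q/\sqrt k$ and $p>q$. The first term is therefore at most $1-(\log k)/(2\log q)\le1-1/(2C)$, and the second is at most $1/(4C)$.\done

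The lower bound on $q$ in terms of $kw$ in (a) is also assumed in the soundness theorem of [7]. Note that the error can be made as small as we please while $q$ remains polynomial. If $d$ and $w$ are at most $k^B$ and $q\ge k^C$, where $C>B+1$, then $\theta_p\le(B+\frac12)/C+o(1)$ as $k\to\infty$.

Theorem~B also improves what is known about the modified test. If $p$ is chosen uniformly from any set of $R$ admissible primes, it shows that the error is at most
$$
\frac{4dk}{q}+\frac{\log(w\sqrt k\,)}{R\log q}.
$$
The bound in [7] is $O(dk^2/q+\log(kw)(\log q)/q^2)$, and it uses $R\ge q^3/(32\log q)$ primes.

Li and Wu proposed to attack their problem by way of a conjecture about the roots of sparse polynomials, which we state as it appears in [7].

\state{CONJECTURE (Li and Wu).}{There are positive constants $\varepsilon,\delta<1$ with the following property. If $q$ is a sufficiently large prime and $p$ is admissible, then a nonzero polynomial in $\F_p[z]$ of degree less than $q$ with at most $q^\delta$ terms has at most $\varepsilon q$ roots in $G_p$.}

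The general bounds available for a polynomial with $k$ terms have order $q^{1-1/(k-1)}$. (See [1] and [4].) These give the desired conclusion only for $k=O(\log q)$. We do not prove the conjecture in full. We do prove it for polynomials with moderately small integer coefficients, however, and that is all that the test requires.

If $f\in\Z[z]$, let $\|f\|$ be the Euclidean length of its vector of coefficients, and let $\|f\|_1$ be the sum of their absolute values. Write $N_p(f)$ for the number of roots in $G_p$ of the reduction of $f$ modulo $p$. Fix a primitive complex $q$th root of unity $\zeta$.

\state{THEOREM D.}{Let $q$ be prime, and let $f\in\Z[z]$ have degree less than $q$. Assume that $f(\zeta)\ne0$, which is automatic if $f$ is nonzero and has fewer than $q$ terms. Then
$$
\sum_p\bigl(N_p(f)-1\bigr)^+\log p\ \le\ q\log\|f\|,
$$
where the sum runs over all admissible primes. In particular, each such prime satisfies
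$$
\frac{N_p(f)}{q}\le\frac1q+\frac{\log\|f\|}{\log p}.
$$}

Suppose, for example, that $0<\eta<1$ and that $f\ne0$ has at most $q^\eta$ terms, with coefficients of absolute value at most $p^{1-\eta}$. Then $\|f\|\le p^{1-\eta/2}$, and so $f$ has at most $1+(1-\eta/2)q$ roots in $G_p$.

The coefficients can also be completely arbitrary, provided that they take few distinct values.

\state{THEOREM E.}{Let $s$ be a positive integer, let $0<\varepsilon<1$, and put $\delta=\varepsilon^s/(2s)$. Suppose that the prime $q$ is sufficiently large in terms of $s$ and $\varepsilon$, and that $p$ is admissible. Let $f\in\F_p[z]$ be nonzero and of degree less than $q$, with at most $q^\delta$ terms and at most $s$ distinct nonzero coefficients. Then $f$ has at most $\varepsilon q$ roots in $G_p$.}

The proofs are short, and their ingredients have a history. The reduction of the test to a polynomial with small integer coefficients is taken from [7]. That paper then bounds the resultant of this polynomial and the cyclotomic polynomial, and counts the primes that divide it. We use the {\it exponent} to which each prime occurs, and this is what gives information about a single fixed prime. It is known that many common roots modulo $p$ force a high power of $p$ to divide a resultant. (See [3], and see [5] for arguments of this kind involving subgroups of $\F_p^\times$.) Finally, Theorem~E depends on the uncertainty inequality for groups of prime order in characteristic $0$, which is proved in [2] and [8].

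\sect{2.~Integer coefficients.}

In this section we prove Theorem~D. We begin with a standard comparison between the rank of an integer matrix and the ranks of its reductions.

\state{(2.1) LEMMA.}{Let $M$ be a nonzero integer matrix in which each row has Euclidean length at most $B$. Let $r$ be its rank over $\Q$, and let $r_p$ be its rank modulo the prime $p$. Then $r_p\le r$ for all $p$, and
$$
\sum_p(r-r_p)\log p\le r\log B .
$$}

\pf{Proof.}A minor that vanishes over $\Z$ vanishes modulo $p$, and so $r_p\le r$. Choose a nonsingular $r\times r$ submatrix $M_0$ of $M$. Its rank modulo $p$ is at most $r_p$, and hence at least $r-r_p$ of the diagonal entries in its Smith normal form are divisible by $p$. Thus $p^{r-r_p}$ divides the nonzero integer $\det M_0$. This holds for every prime, and so Hadamard's inequality yields
$$
\prod_p p^{\,r-r_p}\le|\det M_0|\le B^r .
$$
The result follows on taking logarithms.\done

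We apply this to the matrix formed by the cyclic shifts of a polynomial.

\state{(2.2) LEMMA.}{Let $f\in\Z[z]$ have degree less than $q$. Let $M$ be the $q\times q$ matrix whose rows are the coefficient vectors of $z^if$, reduced modulo $z^q-1$, for $0\le i<q$. If $F$ is a field that contains $q$ distinct $q$th roots of unity, then the rank of $M$ over $F$ is the number of these roots at which $f$ does not vanish.}

\pf{Proof.}The row space of $M$ over $F$ is the ideal generated by $f$ in $F[z]/(z^q-1)$. Evaluation at the $q$th roots of unity is an isomorphism from this algebra onto $F^q$. It carries the ideal to the space of all vectors that vanish wherever $f$ does.\done

\pf{Proof of Theorem D.}The minimal polynomial of $\zeta$ over $\Q$ is $1+z+\cdots+z^{q-1}$. A nonzero rational polynomial of degree less than $q$ that vanishes at $\zeta$ is a scalar multiple of this one, and so it has $q$ terms. This justifies the remark in the statement.

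Now assume that $f(\zeta)\ne0$. The primitive $q$th roots of unity are conjugate over $\Q$, and so $f$ vanishes at none of them. Let $M$ be as in Lemma~2.2. Taking $F=\C$, we see that its rank $r$ is $q-1$ or $q$. Taking $F=\F_p$ for an admissible prime $p$, we obtain $r_p=q-N_p(f)$. Thus $r-r_p\ge N_p(f)-1$, and since also $r-r_p\ge0$, we have
$$
r-r_p\ge\bigl(N_p(f)-1\bigr)^+ .
$$
Each row of $M$ has length $\|f\|\ge1$. By Lemma~2.1, therefore, the sum in the theorem is at most $r\log\|f\|\le q\log\|f\|$. The final assertion follows by keeping just one term.\done

\sect{3.~Soundness of the test.}

We now prove Theorem~B. We use the Schwartz--Zippel lemma in the following form: a nonzero polynomial of total degree at most $e$ over a finite field $F$ vanishes at a uniformly random point with probability at most $e/|F|$.

One could insist that the $k$ exponents $g_j(v)/h_j(v)$ be pairwise distinct, but that would cost a term of order $dk^2/q$. We require only that the first exponent differ from the others. Coincidences among the remaining exponents increase the norm of the polynomial to which we apply Theorem~D, and we shall see that their average effect is small.

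\medskip
\pf{Proof of Theorem B.}If $k\ge q$, then $4dk/q>1$ and the left side is $0$. Since $w\ge1$, there is nothing to prove in that case, and so we assume that $k<q$.

Because $q>w$, the polynomials $h_j$ and $\Delta_{ij}$ for $i\ne j$ remain nonzero modulo $q$. Their degrees are at most $d$ and $2d$, respectively. Say that $v\in\F_q^n$ is {\bf good} if $h_j(v)\ne0$ for all $j$ and $\Delta_{1j}(v)\ne0$ for all $j>1$. Then
$$
\Pr(v\hbox{ is not good})\le\frac{dk+2d(k-1)}{q}=\frac{3dk-2d}{q}. \eqno(1)
$$
Let $m(v)$ be the number of ordered pairs $(i,j)$ with $i\ne j$ and $\Delta_{ij}(v)=0$. Its expectation satisfies
$$
\E\,m(v)\le\frac{2dk(k-1)}{q}. \eqno(2)
$$

Choose a monomial $\mu$ that occurs in $f_1$, and let $b_j$ be the coefficient of $\mu$ in $f_j$. Thus $b_1\ne0$ and $|b_j|\le w$. If $v$ is good, let $\alpha_j\in\{0,\ldots,q-1\}$ represent $g_j(v)/h_j(v)$, and define
$$
c_v=\sum_{j=1}^k b_jz^{\alpha_j}\in\Z[z].
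$$
This polynomial does not depend on $p$. Observe that $\alpha_i=\alpha_j$ if and only if $\Delta_{ij}(v)=0$. It follows that the coefficient of $z^{\alpha_1}$ in $c_v$ is $b_1$. Hence $c_v$ is nonzero and has at most $k<q$ terms, and Theorem~D applies to it. Furthermore,
$$
\|c_v\|^2=\sum_{\alpha_i=\alpha_j}b_ib_j\le w^2\bigl(k+m(v)\bigr),
$$
and since $\log(1+x)\le x$, we obtain
$$
\log\|c_v\|\le\log\bigl(w\sqrt k\,\bigr)+\frac{m(v)}{2k}. \eqno(3)
$$

For each admissible prime $p$, let $e_p$ be the expectation of the function of $v$ that equals $(N_p(c_v)-1)^+/q$ when $v$ is good and equals $0$ otherwise. Apply Theorem~D to each $c_v$ and average over $v$. The right side of (3) is nonnegative for all $v$, and so (2) and (3) give
$$
\sum_p e_p\log p\le\log\bigl(w\sqrt k\,\bigr)+\frac{dk}{q}. \eqno(4)
$$

Next, we bound $\theta_p$ in terms of $e_p$. The probability that $v$ is good and $c_v(a)=0$ in $\F_p$ is at most $1/q+e_p$. Suppose instead that $v$ is good and $c_v(a)\ne0$. The polynomial
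$$
\sum_{j=1}^k a^{\alpha_j}f_j\in\F_p[x_1,\ldots,x_n]
$$
is then nonzero, because its coefficient of $\mu$ is $c_v(a)$. The test evaluates this polynomial at $u$, and so it finds the value $0$ with probability at most $d/p<d/q$. Combining these estimates with (1), and recalling that $d\ge1$, we have
$$
\theta_p\le\frac{3dk-2d}{q}+\frac1q+e_p+\frac dq\le\frac{3dk}{q}+e_p . \eqno(5)
$$

Finally, let $T$ be any nonempty finite set of admissible primes. Each of them is at least $3$, and so $\sum_{p\in T}\log p>1$. By (4) and (5),
$$
\sum_{p\in T}\Bigl(\theta_p-\frac{4dk}{q}\Bigr)\log p
\ \le\ \sum_{p\in T}e_p\log p-\frac{dk}{q}\sum_{p\in T}\log p
\ \le\ \log\bigl(w\sqrt k\,\bigr).
$$
The theorem follows when we let $T$ run over the nonempty finite sets of admissible primes for which $\theta_p>4dk/q$. (If there are no such primes, the sum in the theorem is $0$.)\done

\sect{4.~Few distinct coefficients.}

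In this section we prove Theorem~E. The coefficients of $f$ need not have small integer representatives, and so we eliminate them by forming a determinant. To see that this determinant is usually nonzero in characteristic $0$, we need the following result. It is equivalent to Chebotar\"ev's theorem on the minors of the Fourier matrix. (See Theorem~E and Section~6 of [2], or see [8].)

\state{(4.1) THEOREM.}{Let $q$ be prime. A nonzero complex polynomial of degree less than $q$ with at most $k$ terms vanishes at no more than $k-1$ of the $q$th roots of unity.}

We prove somewhat more than is needed for Theorem~E.

\state{(4.2) THEOREM.}{Let $q$ be prime and let $p$ be admissible. Let $\varphi_1,\ldots,\varphi_s\in\Z[z]$ have degree less than $q$, and suppose that together they involve at most $k$ powers of $z$. Write $L=\sum_i\|\varphi_i\|_1$. Suppose that a nonzero polynomial $f\in\F_p[z]$ is an $\F_p$-linear combination of the reductions of the $\varphi_i$, and that it has $\rho q$ roots in $G_p$. Then
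$$
\rho^s\le\frac{s\log L}{\log p}+\frac{sk+1}{q}.
$$}

\pf{Proof.}We can replace the $\varphi_i$ by a subcollection whose reductions form a basis for their span. This does not decrease the left side or increase the right side. We may thus assume that the $\varphi_i$ are linearly independent modulo $p$, and hence also over $\C$. Write $f=\sum_i\beta_i\varphi_i$, where the elements $\beta_i\in\F_p$ are not all zero.

For $y=(y_1,\ldots,y_s)\in\{0,\ldots,q-1\}^s$, let $D_y\in\Z[z]$ be the remainder of
$$
\det\bigl(\varphi_i(z^{y_j})\bigr)_{1\le i,j\le s}
$$
on division by $z^q-1$. Expanding the determinant, we see that
$$
\|D_y\|\le\|D_y\|_1\le s!\prod_i\|\varphi_i\|_1\le L^s .
$$
Choose $y$ and $a\in G_p$ uniformly and independently, and let $\pi$ be the probability that $D_y(a)=0$ in $\F_p$. We estimate $\pi$ from both sides.

If all of the elements $a^{y_j}$ are roots of $f$, then the $\beta_i$ give a dependence relation among the rows of $\bigl(\varphi_i(a^{y_j})\bigr)$, and so $D_y(a)=0$. For each fixed $a\ne1$, the elements $a^{y_j}$ are independent and uniform in $G_p$. It follows that
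$$
\pi\ge\Bigl(1-\frac1q\Bigr)\rho^s\ge\rho^s-\frac1q .
$$

For the upper bound, consider the complex matrix $\bigl(\varphi_i(\zeta^{y_j})\bigr)$ one column at a time. Given its first $j-1$ columns, where $j\le s$, choose a nonzero row vector $(\lambda_1,\ldots,\lambda_s)$ that annihilates them. If column $j$ lies in their span, then $\zeta^{y_j}$ is a root of $\sum_i\lambda_i\varphi_i$. This polynomial is nonzero and has at most $k$ terms, and so by Theorem~4.1, the event has probability at most $(k-1)/q$. Thus $D_y(\zeta)=0$ with probability at most $s(k-1)/q$.

For every other $y$, Theorem~D applies to $D_y$, and we conclude that
$$
\pi\le\frac{s(k-1)}{q}+\frac1q+\frac{s\log L}{\log p}.
$$
Since $s(k-1)+2\le sk+1$, the two estimates for $\pi$ yield the result.\done

\pf{Proof of Theorem E.}For each nonzero value taken by the coefficients of $f$, form the sum of those powers of $z$ that have this coefficient. Adjoining zero polynomials if necessary, we obtain $\varphi_1,\ldots,\varphi_s$ as in Theorem~4.2, with $L=k\le q^\delta$. Since $p>q$, we have
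$$
\rho^s\le s\delta+\frac{sq^\delta+1}{q}=\frac{\varepsilon^s}{2}+\frac{sq^\delta+1}{q}.
$$
Now $\delta<1$, and so the last term is at most $\varepsilon^s/2$ when $q$ is sufficiently large. Then $\rho\le\varepsilon$.\done

\sect{5.~Further remarks and questions.}

A term of order $k/q$ cannot be avoided in Theorem~B. To see this, take $k<q$ and $P=\sum_{j=1}^k\exp(1/(x-j))$, so that $d=1$ and $w=k$. The evaluation is undefined for $k$ values of $v$, and hence $\theta_p\ge k/q$ for every admissible prime.

The bound in Theorem~D is also close to the best one that can be given in terms of $\|f\|$ alone.

\state{(5.1) LEMMA.}{Let $p$ be admissible, and let $H$ and $r\le q$ be positive integers such that $p^r<(H+1)^{q-1}$. Then there is a nonzero polynomial $f\in\Z[z]$ of degree less than $q-1$ such that $\|f\|\le H\sqrt q$ and $N_p(f)\ge r$.}

\pf{Proof.}Fix $r$ elements of $G_p$. There are $(H+1)^{q-1}$ polynomials of degree less than $q-1$ with coefficients in $\{0,\ldots,H\}$, and so two of them agree modulo $p$ at all $r$ elements. Let $f$ be their difference.\done

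Fix $0<\alpha<1$, take $H=\lfloor p^\alpha\rfloor$, and let $p$ be large compared with $q$. The lemma then produces a polynomial with at least $\alpha(q-1)-1$ roots, while Theorem~D allows it no more than $\alpha q+2$.

The polynomials of Lemma~5.1 need not be sparse, however, and the true error of the test may be far smaller than our bound. When $q$ and $p$ are fixed powers of $k$, Corollary~C gives a constant. We do not know whether the error tends to $0$ in this range for every admissible prime, although Theorem~B shows that for any given $P$, the error is small for all but a few primes.

Finally, the conjecture of Li and Wu remains open for polynomials that have many distinct coefficients and no scalar multiple with small integer coefficients. By Dirichlet's principle, every polynomial with $k$ terms has a nonzero scalar multiple whose coefficients have size $O(p^{1-1/k})$. To deduce the conjecture from Theorem~D, one would need $p^{1-\eta}$ for a fixed $\eta>0$, and so the general case appears to require a different argument.

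\bigskip
\centerline{REFERENCES}
\medskip
\frenchspacing
\parindent=0pt
\parskip=4pt

{\bf 1.}~~R. Canetti, J. Friedlander, S. Konyagin, M. Larsen, D. Lieman and I. Shparlinski, On the statistical properties of Diffie--Hellman distributions, Israel J. Math. {\bf 120} (2000) 23--46.

{\bf 2.}~~D. Goldstein, R. M. Guralnick and I. M. Isaacs, Inequalities for finite group permutation modules, Trans. Amer. Math. Soc. {\bf 357} (2005) 4017--4042.

{\bf 3.}~~D. G\'omez, J. Gutierrez, \'A. Ibeas and D. Sevilla, Common factors of resultants modulo $p$, Bull. Aust. Math. Soc. {\bf 79} (2009) 299--302.

{\bf 4.}~~Z. Kelley, Roots of sparse polynomials over a finite field, LMS J. Comput. Math. {\bf 19A} (2016) 196--204.

{\bf 5.}~~S. V. Konyagin and I. E. Shparlinski, {\it Character sums with exponential functions and their applications}, Cambridge Univ. Press, Cambridge, 1999.

{\bf 6.}~~J. Li and M. Wu, Identity testing for circuits with exponentiation gates, Innovations in Theoretical Computer Science (ITCS), 2026.

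{\bf 7.}~~G. Malavolta and A. Rosen, Uncertainty principles for the number theoretic transform, arXiv:2606.08662 (2026).

{\bf 8.}~~T. Tao, An uncertainty principle for cyclic groups of prime order, Math. Res. Lett. {\bf 12} (2005) 121--127.

{\bf 9.}~~M. Wu et al., Mirage: a multi-level superoptimizer for tensor programs, USENIX Symposium on Operating Systems Design and Implementation (OSDI), 2025.

\end{document}
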